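\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cb}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\suk}{{\textstyle\sum}(u_k)}
\newcommand{\Gl}{\Gamma^{\bot}_{\mathrm{loc}}}

\title{\bf An elementary proof of the Levy-Steinitz theorem\\[1ex]
for duals of metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonet and Defant described the domain of sums of a convergent series in a
complete nuclear (DF)-space. They showed that it is always affine, that it
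can fail to be closed in every such space other than $\R^n$ and
$\bigoplus_\N\R$, and that their formula for it forces nuclearity. We give
short proofs of all three results. The pigeonhole principle replaces the
Hilbert space lemmas of Banaszczyk, a biorthogonal system replaces the
structure theory of Fr\'echet spaces, and the converse no longer depends on
Milman's quotient of subspace theorem.
\end{abstract}

\section*{Introduction}

Let $\suk$ be a series with sum $s$ in a real locally convex space $E$. The
sums of its convergent rearrangements form its domain of sums $S$. Put
\[
 \Gamma:=\Bigl\{f\in E'\Bigm|\sum_k|f(u_k)|<\infty\Bigr\},\qquad
 \Gamma^\bot:=\{x\in E\mid f(x)=0\text{ for all }f\in\Gamma\}.
\]
The formula $S=s+\Gamma^\bot$ is due to Levy and Steinitz for $E=\R^n$ (see
\cite{KK}). By two papers of Banaszczyk \cite{B1}, \cite{B2}, its validity
for all convergent series singles out the nuclear spaces among the
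metrizable ones.

For (DF)-spaces the formula has to be localized. Whenever the series
converges in the normed space $E_B$ generated by a closed, bounded,
absolutely convex set $B$, we may form $\Gamma$ and $\Gamma^\bot$ with
respect to $E_B$. Call the results $\Gamma_B$ and $\Gamma_B^\bot$. The
spaces $\Gamma_B^\bot$ increase with $B$, and their union $\Gl$ is a
subspace of $\Gamma^\bot$. The main theorem of Bonet and Defant
\cite[Theorem 2.1]{BD} says:
\begin{quote}\it
In a complete nuclear (DF)-space every convergent series satisfies
$S=s+\Gl$. Unless the space is finite dimensional or isomorphic to
$\varphi=\bigoplus_\N\R$, this set is not closed for some series.
\end{quote}
They also prove a converse \cite[Theorem 3.1]{BD}.

Each of these three statements rests in \cite{BD} on a substantial outside
result. The formula needs the rounding off lemma and the permutation lemma
of \cite{B1} for Hilbert-Schmidt embeddings. The nonclosed example needs
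quotients of Fr\'echet spaces which have a continuous norm without being
countably normable. The converse needs a theorem of \cite{B2} on subgroups,
and through it Milman's quotient of subspace theorem. The purpose of this
note is to do without all of them. Apart from basic functional analysis we
use only the textbook facts on nuclearity listed in the preliminaries, none
of which concerns series or finite sums of vectors.

The note is arranged as follows. In section 1 a single induction, based on
the pigeonhole principle, produces signs which keep partial sums small.
Rounding off and permuting then take a few lines each. Section 2 contains
the proof of both parts of the main theorem. Section 3, which is independent
of the other two, gives the converse.

Several of the ideas have earlier sources. That a theorem on signs yields a
theorem on rearrangements was discovered by Chobanyan \cite{C} and
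Pecherskii \cite{Pe}, and carried over to metrizable spaces by Chasco and
Chobanyan \cite{CC}. The argument for Proposition \ref{finite}(c) is
Chobanyan's, and that for \ref{finite}(b) is the halving argument of
Lov\'asz, Spencer and Vesztergombi \cite{LSV}. The closest predecessor of
Lemma \ref{signs} is Beck's work \cite{Be1}, \cite{Be2} on balancing
infinitely many coordinates at once, and the device of repeatedly merging
vectors into small signed blocks should be credited to him. Our lemma is a
coordinate-free version, which is short because nuclearity allows us to
waste powers of $n$. For the same reason no finite dimensional Steinitz
bound is needed, let alone the recent sharp one \cite{O}. In section 3, the
determinant estimate goes back to \cite{B3} and the idea of confining
partial sums to a subgroup to \cite{B2}. All the borrowed arguments are
written out in full.

\section*{Preliminaries}

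Spaces are real and Hausdorff. We write $\cb(E)$ for the family of closed,
bounded, absolutely convex subsets of $E$. For $B\in\cb(E)$, the space $E_B$
is $\spa B$ with the norm $\|\cdot\|_B$ whose closed unit ball is $B$; it is
a Banach space if $E$ is complete. A sequence converges locally if it
converges in some $E_B$. Every (DF)-space has a fundamental system
$B_1\subset B_2\subset\dots$ in $\cb(E)$, that is, one such that each
bounded set lies in some $B_n$. We then abbreviate $\|\cdot\|_{B_n}$ to
$\|\cdot\|_n$. The Kolmogorov diameters of $B\subset C$ are
\[
 d_n(B,C):=\inf\{\delta>0\mid B\subset F+\delta C
 \text{ for some subspace }F\subset E_C,\ \dim F\le n\}.
\]
A space is co-nuclear if its strong dual is nuclear. For the following facts
see \cite[Chapters 4 and 9]{P} and \cite{MV}.
\begin{itemize}
\item[(N1)] Let $p>0$. Then $E$ is co-nuclear if and only if each
$B\in\cb(E)$ lies in some $C\in\cb(E)$ with $d_n(B,C)=O(n^{-p})$.
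\item[(N2)] For metrizable spaces and for (DF)-spaces, nuclearity and
co-nuclearity are equivalent.
\item[(N3)] A complete nuclear (DF)-space is the strong dual of a nuclear
Fr\'echet space, and is therefore bornological.
\end{itemize}
Sections 1 and 2 need only the necessity in (N1). It expresses that a
Hilbert-Schmidt embedding has $d_n=O(n^{-1/2})$ and that
$d_{2n}(B,D)\le d_n(B,C)\,d_n(C,D)$.

In (N1) the set $B$ is precompact in $E_C$. If $E$ is complete, then $B$ is
compact in $E_C$, so $E$ and $E_C$ induce the same topology on it. Hence
convergent sequences in a complete nuclear (DF)-space converge locally.

We also use Mazur's observation:
\begin{itemize}
\item[(M)] For each finite dimensional subspace $F$ of a normed space there
is a closed subspace $Y$ of finite codimension such that $\|x\|\le2\|x+y\|$
for all $x\in F$, $y\in Y$.
\end{itemize}
Indeed, take finitely many functionals $f_i$ of norm at most one with
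$\max_i|f_i(x)|\ge\|x\|/2$ on $F$, and intersect their kernels.

\section{On the choice of signs in co-nuclear spaces}

The idea of the following lemma is to merge small vectors into much smaller
ones, while never keeping more than $n^2$ of them waiting.

\begin{lemma}\label{signs}
Let $B\subset C$ in $\cb(E)$ satisfy $d_n(B,C)<n^{-11}$ for all $n\ge1$.
Then for every integer $n\ge100$ and all $v_1,\dots,v_r\in B\cap n^{-5}C$
there are signs $\eps_k=\pm1$ with
\[
 \Bigl\|\sum_{k=1}^m\eps_kv_k\Bigr\|_C\le 2n^{-3}\qquad(m=1,\dots,r).
\]
\end{lemma}

\begin{proof}
All distances refer to $\|\cdot\|_C$. Put $N:=n^2$. We first note:
\begin{equation}\label{pig}
 \text{in any list of $2^N$ points of $B$, two are at distance at most
 $N^{-5}$.}
\end{equation}
To see this, move each point by at most $\eta:=n^{-11}$ into a fixed
subspace of dimension at most $n$. The new points have norm at most $2$.
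Comparing volumes, the ball of radius $2$ in this subspace holds at most
$(1+4/\eta)^n$ points with mutual distances greater than $\eta$. This number
is less than $2^N$, since $1+4n^{11}<2^n$ for $n\ge100$. So two of the
original points are at distance at most $3\eta\le N^{-5}$.

Now fix $R$ and consider only sequences of length $r\le R$. If $n^2\ge R$,
the triangle inequality gives the assertion. By descending induction it
suffices to deduce the assertion for $n$ from the assertion for $N$.

Call all indices $1,\dots,r$ unused. As long as at least $N$ indices are
unused, perform the following step. For each subset $I$ of the first $N$
unused indices form the point $\frac1N\sum_{k\in I}v_k\in B$. Subtracting
two of these points chosen by \eqref{pig}, we obtain in the $j$-th step a
vector
\[
 w_j=\frac1N\sum_{k\in J_j}\theta_kv_k\in B\cap N^{-5}C,\qquad\theta_k=\pm1,
\]
where $J_j$ is a nonempty subset of those $N$ indices. Declare the indices
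in $J_j$ used.

There are at most $r$ steps. By the induction hypothesis there are signs
$\alpha_j$ such that all partial sums of $\sum_j\alpha_jw_j$ have norm at
most $2N^{-3}$. Set $\eps_k:=\alpha_j\theta_k$ for $k\in J_j$, and
$\eps_k:=1$ if $k$ is never used.

Given $m$, let $l\ge0$ be the least number of steps after which fewer than
$N$ of the indices $1,\dots,m$ are unused. Then $J_1,\dots,J_l$ are disjoint
subsets of $\{1,\dots,m\}$ and miss fewer than $N$ of its elements.
Therefore
\[
 \Bigl\|\sum_{k=1}^m\eps_kv_k\Bigr\|_C
 \le N\Bigl\|\sum_{j=1}^l\alpha_jw_j\Bigr\|_C+Nn^{-5}
 \le2n^{-4}+n^{-3}\le2n^{-3}.\qedhere
\]
\end{proof}

\begin{prop}\label{finite}
Let $E$ be co-nuclear. Each $B\in\cb(E)$ lies in some $C\in\cb(E)$ such that
the following holds for all $\delta>0$ and $v_1,\dots,v_r\in\delta B$.
\begin{itemize}
\item[\rm(a)] For suitable signs, all partial sums of $\sum\eps_kv_k$ lie in
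$\delta C$.
\item[\rm(b)] If $y=\sum t_kv_k$ with $0\le t_k\le1$, then
$\|y-\sum_{k\in I}v_k\|_C\le\delta$ for some $I\subset\{1,\dots,r\}$.
\item[\rm(c)] The $v_k$ can be ordered so that all partial sums have
$C$-norm at most $\delta+2\|\sum_{k=1}^r v_k\|_C$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By (N1) and a dilation there is $C_0\supset B$ with
$d_n(B,C_0)<n^{-11}$ for all $n\ge1$. Apply Lemma \ref{signs} with $n=100$
to the vectors $10^{-10}v_k/\delta$, and put $C:=2\cdot10^4\,C_0$.

(b) Let $\rho$ be the largest distance of such a point $y$ from the set of
all sums $\sum_{k\in I}v_k$. Given $y$, write $2t_k=a_k+t_k'$ with
$a_k\in\{0,1\}$ and $0\le t_k'\le1$. There are $b_k\in\{0,1\}$ with
$\|\sum(t_k'-b_k)v_k\|_C\le\rho$, so $y$ is within $\rho/2$ of
$\sum\frac12(a_k+b_k)v_k$. The coefficients of this sum are $0$, $\frac12$
or $1$. Apply (a) to the vectors with coefficient $\frac12$ and replace that
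coefficient by $\frac12(1+\eps_k)$. This moves the sum by at most
$\delta/2$. Hence $\rho\le\rho/2+\delta/2$.

(c) Number the vectors so that $\mu:=\max_m\|s_m\|_C$ is as small as
possible, where $s_m:=\sum_{k\le m}v_k$ for $0\le m\le r$. Take signs from
(a) and put $s_m':=\sum_{k\le m}\eps_kv_k$. Now list the vectors with sign
$+1$ in their order, followed by those with sign $-1$ in reverse order. Each
new partial sum has the form $\frac12(s_m+s_m')$ or
$s_r-\frac12(s_m-s_m')$. By minimality,
$\mu\le\|s_r\|_C+\frac12(\mu+\delta)$.
\end{proof}

\section{Domains of sums in nuclear (DF)-spaces}

\begin{theo}[Bonet and Defant]\label{main}
Let $E$ be a complete nuclear (DF)-space.
\begin{itemize}
\item[\rm(a)] Every convergent series $\suk$ in $E$, with sum $s$, has the
domain of sums $S=s+\Gl$.
\item[\rm(b)] If $E$ is neither finite dimensional nor isomorphic to
$\varphi$, then for some convergent series $S$ is a subspace of $E$ which is
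not closed. For this series $S\subsetneq s+\Gamma^\bot$.
\end{itemize}
\end{theo}

\begin{proof}[Proof of part {\rm(a)}]
If a rearrangement converges to $x$, then it and the original series both
converge in some $E_B$. Each $f\in\Gamma_B$ satisfies $f(x)=f(s)$ by
absolute convergence, so $x-s\in\Gamma_B^\bot$.

Conversely, suppose that the series converges in $E_B$ and that
$x-s\in\Gamma_B^\bot$. Let $P_m$ be the convex set of all finite sums
$\sum_{k>m}t_ku_k$ with $0\le t_k\le1$. Then
\begin{equation}\label{HB}
 x-s\ \text{ lies in the closure of $P_m$ in $E_B$, for every $m$.}
\end{equation}
Otherwise the Hahn-Banach theorem gives $f\in(E_B)'$ with
\[
 f(x-s)>\sup f(P_m)=\sum_{k>m}\max\{f(u_k),0\}\ge0 .
\]
A convergent real series whose positive terms have a finite sum converges
absolutely. So $f\in\Gamma_B$ and $f(x-s)=0$, which is absurd.

Take $C$ from Proposition \ref{finite}. Choose positive numbers
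$\delta_m\downarrow0$ such that $\delta_mB$ contains $s-\sum_{k\le m}u_k$
and all $u_k$ with $k>m$. Approximate $x-s$ within $\delta_m$ by a point of
$P_m$, round this point off by \ref{finite}(b), and add $u_1+\dots+u_m$.
This gives a finite set $I_m\supset\{1,\dots,m\}$ with
\[
 \Bigl\|x-\sum_{k\in I_m}u_k\Bigr\|_C\le3\delta_m .
\]
Pass to a subsequence of the sets $I_m$ which increases strictly; its union
is $\N$. If $I_m\subset I_{m'}$ are consecutive members, the terms indexed
by $I_{m'}\setminus I_m$ lie in $\delta_mB$, and their sum lies in
$6\delta_mC$. By \ref{finite}(c) they can be ordered with all partial sums
in $13\delta_mC$. List the first set of the subsequence, and then the
successive differences in these orders. In the resulting rearrangement, a
partial sum which ends in $I_{m'}\setminus I_m$ lies in $x+16\delta_mC$.
Hence the rearrangement converges to $x$.
\end{proof}

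For part (b) it is enough, by Baire's theorem, to make the spaces
$\Gamma^\bot_{B_n}$ grow strictly inside one Banach space.

\begin{proof}[Proof of part {\rm(b)}]
By (N1) there is a fundamental system $(B_n)$ such that each $B_n$ is
precompact in $E_{B_{n+1}}$. If all $E_{B_n}$ were finite dimensional, $E$
would have countable dimension and, by (N3), every seminorm on it would be
continuous. Then $E$ would be finite dimensional or isomorphic to $\varphi$.
So we may assume that the Banach space $X:=E_{B_1}$ has infinite dimension.

Split $\N$ into infinite sets $N_1,N_2,\dots$. We construct $e_i\in X$ and
functionals $g_i$ with $g_i(e_i)=1$ and $g_i(e_j)=0$ for $j\ne i$, such that
\[
 \|e_i\|_{n+1}\le2^{-i},\qquad g_i\in(E_{B_n})',\qquad\|g_i\|\le2^{-i}
 \qquad\text{for }i\in N_n .
\]
Suppose this is done for all indices below $i$, and let $i\in N_n$. Apply
(M) to $F:=\spa\{e_j\mid j<i\}$ in $(X,\|\cdot\|_n)$ and intersect with the
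kernels of the $g_j$, $j<i$. We get an infinite dimensional subspace
$Y\subset X$ on which $\|y\|_n\le3\dist_n(y,F)$. The norms $\|\cdot\|_n$ and
$\|\cdot\|_{n+1}$ are not equivalent on $Y$, since otherwise its unit ball
would be precompact. So there is $e_i\in Y$ with $\|e_i\|_n=3\cdot2^i$ and
$\|e_i\|_{n+1}\le2^{-i}$. As $\dist_n(e_i,F)\ge2^i$, the Hahn-Banach theorem
supplies $g_i$.

Let $D$ be the set of all $e_i-e_j$ with $i\ne j$ in the same set $N_n$. Let
$(w_m)$ be a sequence in $D$ which takes every value infinitely often, and
choose integers $q_m\ge m\|w_m\|_1$. Form the series whose $m$-th block
consists of $q_m$ copies of the pair $w_m/q_m,\,-w_m/q_m$. It converges to
$0$ in $X$. A linear functional $f$ satisfies $\sum|f(u_k)|<\infty$ exactly
when it vanishes on $D$. Thus $\Gamma^\bot_{B_n}$ is the closed span of $D$
in $E_{B_n}$.

Fix $i\in N_n$. As $j\to\infty$ in $N_n$ we have $e_i-e_j\to e_i$ in
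$E_{B_{n+1}}$, so $e_i\in\Gamma^\bot_{B_{n+1}}$. On the other hand, the
functional $\sum_{j\in N_n}g_j\in(E_{B_n})'$ vanishes on $D$ and equals $1$
at $e_i$, so $e_i\notin\Gamma^\bot_{B_n}$. Hence $X\cap\Gl$ is the union of
the strictly increasing sequence of closed subspaces
$X\cap\Gamma^\bot_{B_n}$ of $X$. By Baire's theorem it is not closed in $X$.
Therefore $S=\Gl$ is not closed in $E$, and it differs from the closed
subspace $\Gamma^\bot$.
\end{proof}

The proof of (a) used nothing about $E$ except co-nuclearity and local
convergence. So it also gives \cite[Theorem 2.6]{BD}, which covers the usual
spaces of distributions and of real analytic functions, without the
completeness assumed there.

\begin{theo}
If $E$ is co-nuclear and its convergent sequences converge locally, then
$S=s+\Gl$ for every convergent series in $E$.
\end{theo}

\begin{rem}
Banaszczyk's formula $S=s+\Gamma^\bot$ for nuclear metrizable $E$ follows as
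well (compare \cite[Remark 2.7]{BD}). If $x-s\in\Gamma^\bot$, the separation
argument, carried out in $E$, gives points $y_m\in P_m$ which tend to $x-s$.
Convergent sequences in a metrizable space converge locally, and the sets
$P_m$ decrease. So \eqref{HB} holds for a suitable $B$, and the rest of the
proof is unchanged.
\end{rem}

\section{The converse}

\begin{theo}[Bonet and Defant]\label{conv}
Let $E$ be a (DF)-space whose convergent sequences converge locally. If
$S=s+\Gl$ for every convergent series in $E$, then $E$ is nuclear.
\end{theo}

We prove two lemmas. The first finds a segment which avoids the
neighbourhoods of the points of a lattice. The second uses such segments to
turn the formula for $S$ into a volume estimate. Only ratios of volumes
matter, so Lebesgue measure on a finite dimensional space may be normalized
at will.

\begin{lemma}\label{lattice}
Let $m,n\ge1$ be integers and $q:=2^mn$. Let $K$ and $L$ be symmetric convex
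bodies in an $n$-dimensional space with
\[
 \vol K>n^{-n/2}\vol(7\cdot16^mL).
\]
Then there are $w_1,\dots,w_n\in2^{-m}K$ and $z\in P:=\sum_i[0,1]w_i$ such
that, with $\Lambda:=\sum_i\Z w_i$,
\[
 tz\notin\Lambda+L\qquad\text{whenever }t\in\tfrac1q\Z
 \text{ and }2^{-m}<|t|\le1 .
\]
\end{lemma}

\begin{proof}
Choose coordinates in which a uniformly distributed random point of $K$ has
the identity as covariance matrix. Jensen's inequality gives
\[
 (2\pi)^{n/2}\ge\int_Ke^{-|x|^2/2}\,dx\ge e^{-n/2}\vol K .
\]
For $n$ independent such points, expansion of the determinant shows that its
square has mean $n!\ge(n/e)^n$. Since $2\pi e^2<49$, some $n$ points of $K$
have a determinant of modulus at least $(\sqrt n/7)^n\vol K$. Multiply them
by $2^{-m}$ to obtain the $w_i$. Then $\vol P>8^{mn}\vol L$.

The translates of $P$ by $\Lambda$ tile the space, so
$\vol(P\cap(\Lambda+L))\le\vol L$. For $2^{-m}<t\le1$ we have $tP\subset P$,
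and hence the points $z\in P$ with $tz\in\Lambda+L$ fill a volume of at most
$2^{mn}\vol L$. At most $q$ positive values of $t$ are in question, and
$q\,2^{mn}\le8^{mn}$. So some $z\in P$ works for all of them, and by
symmetry for the negative values too.
\end{proof}

\begin{lemma}\label{volume}
Under the hypotheses of Theorem {\rm\ref{conv}}, for each $B\in\cb(E)$ there
are $C\in\cb(E)$ containing $B$ and a closed subspace $Y$ of finite
codimension in $E_B$ such that
\[
 \vol(B\cap M)\le n^{-n/2}\vol(C\cap M)
\]
for all $n\ge1$ and all $n$-dimensional subspaces $M\subset Y$.
\end{lemma}

\begin{proof}
Suppose that this fails for $B$. Fix $0\ne a\in B$ and a fundamental system
$(B_m)$ with $B\subset B_1$. Choose inductively closed subspaces
$Y_1\supset Y_2\supset\dots$ of finite codimension in $E_B$, and finite
dimensional subspaces $M_m\subset Y_m$, as follows. First use (M) for the
norms $\|\cdot\|_1,\dots,\|\cdot\|_m$, which are continuous on $E_B$, to get
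$Y_m$ with
\begin{equation}\label{mazur}
 \|x\|_j\le2\|x+y\|_j\qquad
 (x\in\R a+M_1+\dots+M_{m-1},\ y\in Y_m,\ j\le m).
\end{equation}
The assertion fails for $Y_m$ and $C=7\cdot16^mB_m$. So there is
$M_m\subset Y_m$ such that Lemma \ref{lattice} applies to $K=B\cap M_m$ and
$L=B_m\cap M_m$.

With the data $n,q,w_i,z,\Lambda$ of that lemma, which depend on $m$, let
the $m$-th block of a series consist of
\[
 w_1,-w_1,\dots,w_n,-w_n\quad\text{and then $q$ copies of the pair}\quad
 \frac{a-z}q,\ -\frac{a-z}q .
\]
These terms lie in $2^{1-m}B$, so the series converges to $0$ in $E_B$. For
each linear functional $f$, the sum of $|f(u_k)|$ over any block is at least
$|f(z)|+|f(a-z)|\ge|f(a)|$. Hence $a\in\Gamma_B^\bot$. By hypothesis some
rearrangement converges to $a$, and it does so in some $E_{B_r}$ with
$r\ge2$.

Take a partial sum $\sigma$ of this rearrangement which includes the first
$r-1$ blocks completely and for which $h:=\sigma-a$ satisfies
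\[
 \|h\|_r<\tfrac14\|a\|_r\le\tfrac14 .
\]
The first $r-1$ blocks contribute $0$ to $\sigma$. Block $m\ge r$
contributes $t_ma+y_m$, where $t_m\in\frac1q\Z$, $|t_m|\le1$ and
$y_m\in\Lambda-t_mz\subset M_m$. Thus, with finite sums,
\[
 h=ca+\sum_{m\ge r}y_m,\qquad c=\sum_{m\ge r}t_m-1 .
\]
By \eqref{mazur} for $Y_m$ and for $Y_{m+1}$, both
$ca+\sum_{r\le l<m}y_l$ and $ca+\sum_{r\le l\le m}y_l$ have
$\|\cdot\|_m$-norm at most $2\|h\|_m$. So $\|y_m\|_m\le4\|h\|_r\le1$ for
$m\ge r$, and Lemma \ref{lattice} forces $|t_m|\le2^{-m}$. It follows that
$|c|\ge\frac12$. Now \eqref{mazur} gives
$\frac12\|a\|_r\le\|ca\|_r\le2\|h\|_r$, contrary to the choice of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{conv}}]
Let $B\in\cb(E)$. Apply Lemma \ref{volume} four times in succession, each
time to the set just obtained, and intersect the four subspaces. We get
$C\supset B$ and a closed subspace $Y$ of finite codimension in $E_B$ with
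\begin{equation}\label{four}
 \vol(B\cap M)\le n^{-2n}\vol(C\cap M)\qquad(M\subset Y,\ \dim M=n\ge1).
\end{equation}
We claim that $d_n(B\cap Y,C)\le1/n$. If not, we can choose
$x_1,\dots,x_n\in B\cap Y$, each at $C$-distance greater than $1/n$ from the
span of its predecessors. There are $f_k\in(E_C)'$ of norm less than $n$
with $f_k(x_k)=1$ and $f_k(x_j)=0$ for $j<k$. Use them as coordinates on
$M:=\spa\{x_1,\dots,x_n\}$. Then $\vol(C\cap M)<(2n)^n$. The $x_k$ have
determinant $1$, and $B\cap M$ contains their absolutely convex hull, so
$\vol(B\cap M)\ge2^n/n!\ge(2/n)^n$. This contradicts \eqref{four}.

Finally, a continuous projection of $E_B$ onto $Y$ has a finite dimensional
kernel $G$, and $B\subset G+c(B\cap Y)$ for some $c>0$. Hence
$d_{n+\dim G}(B,C)\le c/n$ for all $n\ge1$. By (N1) with $p=1$ the space $E$
is co-nuclear, and by (N2) it is nuclear.
\end{proof}

\end{document}
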